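\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}
\newcommand{\wt}{\widetilde}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Factorization theory for Toeplitz + Hankel operators with closed range}
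\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize by a factorization all $\phi\in L^\iy(\T)$ for which
$M(\phi)=T(\phi)+H(\phi)$ has closed range on $H^p$, $1<p<\iy$.
For matrix symbols, and for arbitrary operators $T(a)+H(b)$, we show that
one-sided invertibility and the semi-Fredholm property are equivalent to
factorizations involving an inner function. We also prove that every operator
$T(a)+H(b)$ with closed range has a bounded generalized inverse.
\end{abstract}

\section{Introduction}

Let $1<p<\iy$ and $1/p+1/q=1$. The operators considered here are
\[
M(\phi)=T(\phi)+H(\phi)\qquad\mbox{and, more generally,}\qquad T(a)+H(b)
\]
on the Hardy space $H^p$ of $\C^N$-valued functions on the unit circle $\T$.
The symbols $\phi,a,b$ are bounded measurable $N\times N$ matrix functions, and
\[
T(a)f=P(af),\qquad H(b)f=P(b\,Jf),\qquad (Jf)(t)=t\iv f(t\iv),
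\]
where $P$ is the Riesz projection. We use the symbols $L^p$ and $H^p$ for
scalar, vector and matrix functions alike. The group of invertible elements of
$L^\iy$ is denoted by $GL^\iy$. We put $\wt f(t)=f(t\iv)$ and call $f$ even if
$\wt f=f$.

Let us first recall the result of Basor and Ehrhardt \cite{BE1}. A
representation $\psi=\psi_-\psi_0$ of a function $\psi\in GL^\iy$ will be called a
{\em canonical asymmetric factorization in $L^p$} if
\begin{itemize}
\item[(i)] $(1+t\iv)\psi_-\in\ovl{H^p}$ and $(1-t\iv)\psi_-\iv\in\ovl{H^q}$,
\item[(ii)] $\psi_0$ is even, $|1-t|\psi_0\in L^q$ and $|1+t|\psi_0\iv\in L^p$,
\item[(iii)] the operator $Bf=\psi_0\iv(I+J)P(\psi_-\iv f)$, defined on the
trigonometric polynomials vanishing at $t=1$, is bounded in the norm of $L^p$.
\end{itemize}
For $N=1$ their main theorem says that $M(\phi)$ is Fredholm exactly when
$\phi=\psi_-t^\varkappa\psi_0$ with such factors and with $\varkappa\in\Z$.
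In \cite{BE2} they showed that, given (i) and (ii), condition (iii) is
equivalent to the Muckenhoupt condition $\sigma^p\in A_p[-1,1]$ for
\begin{equation}\label{sigma}
\sigma(\cos x)=|\psi_0\iv(e^{ix})|\,(1+\cos x)^{1/(2q)}(1-\cos x)^{-1/(2p)}.
\end{equation}
Ehrhardt \cite{E1,E2} extended the factorization criterion for Fredholmness to
matrix symbols and to general operators $T(a)+H(b)$. For $a\wt a=b\wt b$ there are
more explicit results, including some on one-sided and generalized inverses,
under hypotheses on two auxiliary scalar symbols; see \cite{BE3} and the survey
\cite{DS}. Conditions for one-sided invertibility for unitary and sectorial
symbols can be found in \cite{BC}.

Our aim is to remove the assumption that the defect numbers are finite, for all
$p$ and with no hypothesis on the symbols. The results are as follows.

\begin{itemize}
\item For $N=1$ and any $\phi\in L^\iy$, the operator $M(\phi)$ has closed range if
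and only if
\[
\phi=\psi_-\,d\,\psi_0,\qquad d=\bar\theta\quad\mbox{or}\quad d=\chi_\Omega\theta,
\]
where $\psi_-\psi_0$ is a canonical asymmetric factorization, $\theta$ is a finite
or infinite Blaschke product, and $\chi_\Omega$ is an even characteristic function
(Theorem \ref{t.scalar}).
\item For any $N$, the operator $M(\phi)$ is bounded below if and only if
$\phi=\Theta\psi_-\psi_0$, and it is surjective if and only if
$\phi=\Theta^*\psi_-\psi_0$, where $\Theta$ is an inner matrix function
(Theorem \ref{t.one}). Allowing a further power of $t$ gives exactly the
semi-Fredholm operators (Theorem \ref{t.semi}). These criteria cover every
operator $T(a)+H(b)$ (Proposition \ref{p.double}).
\item Every operator $T(a)+H(b)$ with closed range has complemented kernel and
complemented range (Theorem \ref{t.gen}).
\end{itemize}

The main step concerns pure Toeplitz operators. We prove that if $T(G)$ is
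bounded below on $H^p$, then $G=\Psi\Theta$ with $\Theta$ inner and $T(\Psi)$
invertible on $H^p$ (Theorem \ref{t.toep}). For $p=2$ this is a classical
consequence of Nehari's theorem and belongs to the circle of the Widom--Devinatz
criterion; see \cite{Ra,LS,Pe}. For general $p$, factorizations with an inner
factor are a standard sufficient condition in the theory of Toeplitz operators
with infinite index \cite{DG}, and surjectivity was studied by a different method
in \cite{HSS}. To our knowledge the necessity for $p\ne2$ is new even when $N=1$.

That proof occupies Sections 3 and 4. It transfers the problem to a weighted
$L^2$ space. The weight determines an inner factor, and this factor in turn
determines which properties the weight must have if we are to return to $L^p$.
Brouwer's theorem provides a weight that meets its own requirements.

\section{Basic properties and tools}

Lebesgue measure on $\T$ is normalized, $\T_\pm$ are the upper and lower
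semicircles, and $\av f_\Delta$ is the mean of $f$ over an arc $\Delta$. For a matrix,
$|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. Put
\[
Q=I-P,\qquad H^p_-=QL^p,\qquad L^p_J=\{f\in L^p:Jf=f\},\qquad
s=\chi_{\T_+}-\chi_{\T_-}.
\]
Under the pairing $\int g^*f$, the annihilators of $H^p_-$ and $L^p_J$ are $H^q$ and
$sL^q_J$. An {\em inner} function is a square matrix function $\Theta\in H^\iy$ which
is unitary a.e. We write $\deg\Theta=\dim\ker T(\Theta^*)$. This is the number of
zeros of $\det\Theta$ if $\det\Theta$ is a finite Blaschke product, and $\iy$ otherwise.

An operator is {\em bounded below} if it is injective and has closed range. Two
operators are {\em equivalent} if they differ by invertible factors on the left
and right. Two closed subspaces are {\em separated} if their intersection is trivial
and their sum is closed. The sum of two closed subspaces is the whole space if and
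only if their annihilators are separated.

The map $I+J:H^p\to L^p_J$ is an isomorphism with inverse $P$, and
$M(\phi)=P\phi(I+J)$. Hence for $\phi\in GL^\iy$ the operator $M(\phi)$ is bounded
below, surjective, or invertible if and only if $L^p_J$ and $\phi\iv H^p_-$ are
separated, have sum $L^p$, or are complementary, respectively. Moreover,
\begin{equation}\label{mult}
M(h^*\phi)=T(h^*)M(\phi),\qquad M(\phi e)=M(\phi)M(e)
\end{equation}
for $h\in H^\iy$ and even $e\in L^\iy$, and
\begin{equation}\label{adj}
(T(a)+H(b))^*=T(a^*)+H(\wt b^{\,*}).
\end{equation}

\begin{proposition}\label{p.GL}
If $T(a)+H(b)$ is bounded below or surjective, then $a\in GL^\iy$.
\end{proposition}
\begin{proof}
For a trigonometric polynomial $f$ we have $t^{-n}(T(a)+H(b))t^nf\to af$ in $L^p$ as
$n\to\iy$. So a lower bound for the operator is also one for multiplication by $a$.
In the surjective case use (\ref{adj}).
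\end{proof}

The next statement is a variant of the doubling used in \cite{E1}. It shows that
criteria for the operators $M(\phi)$ with matrix symbols apply to all Toeplitz +
Hankel operators.

\begin{proposition}\label{p.double}
The operator $\diag(T(a)+H(b),I)$ is equivalent to $M(\phi)$, where
\[
\phi=\begin{pmatrix}a&b\\0&I\end{pmatrix}\mbox{ on }\T_+,\qquad
\phi=\begin{pmatrix}b&a\\I&0\end{pmatrix}\mbox{ on }\T_-.
\]
\end{proposition}
\begin{proof}
For $f_1,f_2\in H^p$ let $f=f_1+Jf_2$, and let $F=(f,Jf)$ on $\T_+$ and $F=(Jf,f)$ on
$\T_-$. The map $(f_1,f_2)\mapsto F$ is an isomorphism onto $L^p_J(\C^{2N})$, and
\[
P(\phi F)=\big((T(a)+H(b))f_1+(H(a)+T(b))f_2,\ f_2\big).
\]
This triangular operator is equivalent to its diagonal.
\end{proof}

We use standard facts on Hardy spaces freely \cite{Du,He,Pe}. These include the
inner-outer and spectral factorizations of matrix functions, and Smirnov's theorem
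that a function of the Smirnov class with boundary values in $L^p$ lies in $H^p$.
We also need the following results.
\begin{itemize}
\item[(A)] (Nehari--Page \cite{Pe}.) If $U\in L^\iy$ and $\|Q(Uf)\|_2\le\rho\|f\|_2$ for
all $f\in H^2$, then $\|U-k\|\le\rho$ a.e.\ for some $k\in H^\iy$.
\item[(B)] (Simonenko \cite{LS}.) Let $\Psi=XZ\in GL^\iy$ with $X\in\ovl{H^p}$,
$X\iv\in\ovl{H^q}$, $Z\in H^q$, $Z\iv\in H^p$. If $XPX\iv$ is bounded on $L^p$, then
$T(\Psi)$ is invertible on $H^p$.
\item[(C)] (Shneiberg \cite{Sh}; see \cite[Appendix]{ABES}.) Suppose that an operator is
bounded on $L^{p_1}$ for all $1<p_1<\iy$ and bounded below on $L^p$. Then it is bounded
below on $L^{p_1}$, with a uniform constant, for all $p_1$ near $p$.
\item[(D)] (Nazarov--Treil, Volberg \cite{NT,Vo}; see also \cite{Go}.) Let $1<\ell<\iy$,
$1/\ell+1/\ell'=1$, $Y\in L^\ell$ and $Y\iv\in L^{\ell'}$. Suppose that
\begin{equation}\label{Ap}
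\|Y\av{Y\iv f}_\Delta\|_{L^\ell(\Delta)}\le C\|f\|_{L^\ell(\Delta)}
\end{equation}
for all arcs $\Delta$ and all bounded $f$. Then $YPY\iv$ is bounded on $L^\ell$.
\item[(E)] (Douglas--Rudin \cite{DR}.) The functions $\bar\theta h$ with $h\in H^\iy$ and
$\theta$ a scalar inner function are norm dense in $L^\iy$.
\end{itemize}
Inequality (\ref{Ap}) is the matrix $A_\ell$-condition for $(Y^*Y)^{\ell/2}$. The circle
version of (D) follows from the version on the line by periodic extension, since
the two kernels differ locally by a bounded function.

Finally, we record the $L^p$ form of the description of invariant subspaces. A closed
subspace $\cE$ is {\em doubly invariant} if $t\cE=\cE$.

\begin{lemma}\label{l.inv}
Let $\cE\subseteq L^p(\C^N)$ be a closed subspace with $t\cE\subseteq\cE$.
\begin{itemize}
\item[(a)] If $\cE$ is doubly invariant, then $\cE=\Pi L^p$, where $\Pi$ is a measurable
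function whose values are orthogonal projections.
\item[(b)] If $\cE$ contains no nonzero doubly invariant subspace, then
$\cE=UH^p(\C^m)$, where $0\le m\le N$ and $U$ is a measurable $N\times m$ function with
$U^*U=I$.
\end{itemize}
\end{lemma}
\begin{proof}
For $p=2$ see \cite{He}. In general $\cE$ is invariant under scalar $H^\iy$ functions,
and multiplication by outer functions shows that $\cE\cap L^\iy$ is dense in $\cE$.
Let $\cE_2$ be the $L^2$-closure of $\cE\cap L^\iy$. It suffices to show that
$\cE_2\cap L^\iy\subseteq\cE$. Let $f_n\in\cE\cap L^\iy$, $f_n\to f$ in $L^2$ and $|f|\le1$.
Take outer functions $o_n$ with $|o_n|=1/\max(1,|f_n|)$ and $o_n(0)>0$. Then
$o_n(0)\to1$, so $o_n\to1$ in $L^2$. Thus $o_nf_n\to f$ boundedly and in measure, and
$f\in\cE$.
\end{proof}

\section{Sectorial factorization and weighted estimates}

The first lemma collects known facts (cf.\ \cite{LS,TV}). We give the proof because
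we need uniform constants and continuous dependence.

\begin{lemma}\label{l.sect}
Fix $\rho<1$. To each measurable $S$ with $\|I-S\|\le\rho$ a.e.\ one can assign a function
$V$ such that
\[
V^{\pm1}\in I+H^2_-,\qquad V\iv S\iv\in H^2,\qquad \|V^{\pm1}\|_2\le C_2,
\]
the operator $VPV\iv$ is bounded on $L^2$, and $W=V^*V$ satisfies
\begin{equation}\label{A2}
\tr\big(\av W_\Delta\av{W\iv}_\Delta\big)\le C_2\quad\mbox{for all arcs }\Delta.
\end{equation}
Here $C_2$ depends only on $\rho$ and $N$. If $S_j\to S$ a.e., then
$V_j^{\pm1}\to V^{\pm1}$ in $L^2$.
\end{lemma}
\begin{proof}
Solve $V=I+Q((I-S)V)$ and $R=I+P(R(I-S))$ by Neumann series in $L^2$. Then
$V,RS\in I+H^2_-$ and $R,SV\in H^2$. Hence $RSV\in H^1\cap(I+H^1_-)$, so $V\iv=RS$.
The two series give the norm bounds and, by dominated convergence, the continuity.

Let $f$ have an absolutely convergent Fourier series. Then $g=VQf\in H^2_-$ and
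$SVPf\in H^2$. Thus $Q(Sg)=Q(SVf)$, and
\[
(1-\rho)\|VQf\|_2\le2\|Vf\|_2 .
\]
Such $f$ are dense in the space $L^2(W)$ with norm $\|Vf\|_2$, and this space embeds in
$L^1$. So $Q$ and $P$ are bounded on $L^2(W)$.

Let $\beta$ be the Blaschke factor and $k$ the normalized Cauchy kernel of a point of
the disc. The operator $P-\beta P\bar\beta$ is $f\mapsto k\int f\bar k$, and its norm on
$L^2(W)$ is bounded in terms of $\rho$. Put $W_1=\int W|k|^2$ and $W_2=\int W\iv|k|^2$.
Testing on $f=kW\iv\xi$, $\xi\in\C^N$, gives $W_2W_1W_2\le CW_2$. Therefore
$\tr(W_1W_2)\le CN$. Each function $\chi_\Delta/|\Delta|$ is dominated by an absolute
constant times some $|k|^2$, and (\ref{A2}) follows.
\end{proof}

Let $\cD$ consist of two grids: the dyadic arcs of $\T$, and their rotations by
$2\pi/3$. Every arc lies in an arc of $\cD$ at most six times as long. Let $\cD_n$ be the
set of $\Delta\in\cD$ with $|\Delta|\ge2^{-n}$. For a function on $\Delta\in\cD_n$, let $\E_n$
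denote averaging over the arcs of length $2^{-n}$ of the grid to which $\Delta$ belongs.
For a family $b=(b_\Delta)_{\Delta\in\cD_n}$ of bounded functions $b_\Delta\ge1$ on $\Delta$ define
\[
\cN_bF=\max_{\Delta\in\cD_n}\ \chi_\Delta\,b_\Delta\,\av{|F|}_\Delta .
\]
The following estimate is modelled on Christ and Goldberg \cite{CG}.

\begin{lemma}\label{l.max}
There is $\tau_0=\tau_0(C_2,N)>1$, and for $1<\tau\le\tau_0$ there is
$\mu=\mu(\tau,C_2,N)$, with the following property. If a positive definite matrix
function $W$ satisfies {\rm(\ref{A2})} and
\begin{equation}\label{ab}
a_\Delta=\tr\big(W\av{W\iv}_\Delta\big),\qquad b_\Delta=1+\E_na_\Delta,
\end{equation}
then $\|\cN_bF\|_\tau\le\mu\|F\|_\tau$ for all $n$ and $F$.
\end{lemma}
\begin{proof}
Let $\xi\ne0$, $u=\xi^*W\xi$ and $\zeta=\av W_\Delta\xi$. Then
$\av u_\Delta^2=|\xi^*\zeta|^2\le u\,\zeta^*W\iv\zeta$. Dividing by $u$ and averaging
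gives $\av u_\Delta\av{u\iv}_\Delta\le C_2$. So the scalar weights $u$ satisfy a uniform
reverse H\"older inequality with some exponent $\tau_0>1$. Each $a_\Delta$ is a sum of
$N$ such weights and $\av{a_\Delta}_\Delta\le C_2$. Hence $\av{b_\Delta^\tau}_\Delta\le C$.

In each grid select stopping arcs, beginning with $\T$. The successors of a stopping
arc $\Delta$ are the maximal arcs $\Delta'\subset\Delta$ of the grid for which
\[
\av{|F|}_{\Delta'}>4\av{|F|}_\Delta\quad\mbox{or}\quad
\tr\big(\av{W\iv}_\Delta\iv\av{W\iv}_{\Delta'}\big)>4N.
\]
They cover at most half of $\Delta$. Let $\Delta'\in\cD_n$, and let $\Delta$ be the smallest
stopping arc of the same grid containing it. Then $\av{|F|}_{\Delta'}\le4\av{|F|}_\Delta$ and
$\av{W\iv}_{\Delta'}\le4N\av{W\iv}_\Delta$, whence $b_{\Delta'}\le4Nb_\Delta$ on $\Delta'$. Thus
\[
\|\cN_bF\|_\tau^\tau\le C\sum_{\Delta\ {\rm stopping}}|\Delta|\,\av{|F|}_\Delta^\tau .
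\]
Within one grid, the parts of the stopping arcs not covered by their successors are
disjoint. The Hardy--Littlewood maximal theorem therefore bounds the sum by
$C\|F\|_\tau^\tau$.
\end{proof}

Now let $p\ne2$ and $\tau>1$. Define $r$ and $p_1$ by
\begin{equation}\label{rp}
\frac1r=1-\frac2p,\qquad \frac1{\tau r}=1-\frac2{p_1}.
\end{equation}
Thus $r>1$ if $p>2$ and $r<-1$ if $p<2$. The exponent $p_1$ lies between $p$ and $2$ and
tends to $p$ as $\tau\to1$. For $c>0$ let $\cW(b,c)$ be the set of scalar weights $w>0$
for which $v=w^r$ satisfies
\[
v\ge1,\qquad\|v\|_\tau\le4,\qquad\cN_bv\le cv\quad\mbox{a.e.}
\]
This set is convex. Indeed, $x\mapsto x^{\tau r}$ is convex, and the last condition says
that on each $\Delta\in\cD_n$
\[
w\ge(b_\Delta/c)^{1/r}\av{w^r}_\Delta^{1/r}\quad(r>1),\qquad
w\le(b_\Delta/c)^{1/r}\av{w^r}_\Delta^{1/r}\quad(r<-1).
\]
The power mean is convex in $w$ in the first case and concave in the second. By
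Fatou's lemma $\cW(b,c)$ is closed in $L^1$. It is bounded in $L^r$ or in $L^\iy$,
respectively, and so it is weakly compact in $L^1$.

The next lemma combines the iteration and separation arguments of Rubio de Francia
\cite{RF} with a weighted Nehari theorem in the spirit of Cotlar and Sadosky \cite{CS}.
It is essential that $\rho$ does not depend on $\mu$.

\begin{lemma}\label{l.weight}
Let $U$ be unitary-valued and $A=UP+Q$. Suppose that $C_1\ge1$ and
\begin{equation}\label{vv}
\Big\|\Big(\sum|Pf_j|^2\Big)^{1/2}\Big\|_{p_1}\le
C_1\Big\|\Big(\sum|Af_j|^2\Big)^{1/2}\Big\|_{p_1}
\end{equation}
for all finite families of trigonometric polynomials $f_j$. Suppose also that $\cN_b$ has
norm at most $\mu$ on $L^\tau$. Then there are $w\in\cW(b,2\mu)$ and $h\in H^1$ such that
\begin{equation}\label{cone}
\|wU-h\|\le\rho w\quad\mbox{a.e.},\qquad\mbox{where }\ \rho=\big(1-(2C_1)^{-2}\big)^{1/2}.
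\end{equation}
\end{lemma}
\begin{proof}
Write $\cW=\cW(b,2\mu)$. If $v_0\ge0$ and $\|v_0\|_\tau\le1$, then
\begin{equation}\label{iter}
v=\sum_{k\ge0}(2\mu)^{-k}\cN_b^k(1+v_0)
\end{equation}
satisfies $v\ge v_0$ and $v^{1/r}\in\cW$. In particular $\cW$ is not empty. We claim that
for some $w\in\cW$ and all trigonometric polynomials $f$,
\begin{equation}\label{L2w}
\lambda_f(w):=\int\big(|Pf|^2-4C_1^2|Af|^2\big)w\le0 .
\end{equation}
Suppose not. By compactness there are $f_1,\dots,f_k$ such that the compact convex set
$\{(\lambda_{f_j}(w))_j:w\in\cW\}$ misses $(-\iy,0]^k$. After separating these sets and
rescaling the $f_j$ we have
\begin{equation}\label{contra}
\int Fw>4C_1^2\int F'w\quad\mbox{for all }w\in\cW,
\end{equation}
where $F=\sum|Pf_j|^2$ and $F'=\sum|Af_j|^2$. Then $F\ne0$, so $F>0$ a.e. With
$\gamma=p_1/2$, inequality (\ref{vv}) reads $\|F\|_\gamma\le C_1^2\|F'\|_\gamma$. Note that
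$(\gamma-1)\tau r=\gamma$.

If $p>2$, put $w_0=(F'/\|F'\|_\gamma)^{\gamma-1}$. Formula (\ref{iter}) with $v_0=w_0^r$ gives
$w\in\cW$ with $w\ge w_0$. By H\"older's inequality,
\[
\int Fw\le4\|F\|_\gamma\le4C_1^2\|F'\|_\gamma=4C_1^2\int F'w_0\le4C_1^2\int F'w .
\]
If $p<2$, put $w_0=(F/\|F\|_\gamma)^{\gamma-1}$. The same construction now gives $w\le w_0$, and
\[
\int Fw\le\|F\|_\gamma\le C_1^2\|F'\|_\gamma\le C_1^2\|F'w\|_1\|w\iv\|_{\tau|r|}
\le4C_1^2\int F'w .
\]
Both cases contradict (\ref{contra}), which proves the claim.

Since $w,\log w\in L^1$, there is an outer function $o$ with $|o|^2=w$. Put $U'=U\bar o/o$.
Then $\bar oAf=U'(oPf)+\bar oQf$, and the pairs $(oPf,\bar oQf)$ are dense in
$H^2\times H^2_-$. So (\ref{L2w}) gives $\|g\|_2\le2C_1\|P(U'g)\|_2$ for $g\in H^2$. As $U'$ is
unitary, $\|Q(U'g)\|_2\le\rho\|g\|_2$. Choose $k\in H^\iy$ with $\|U'-k\|\le\rho$ by (A), and put
$h=o^2k$.
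\end{proof}

\section{Left invertibility of Toeplitz operators}

We now combine the three lemmas. Fixed point theorems have been used before to produce
regular majorants in Hardy space problems, for instance by Rutsky \cite{Ru}.

\begin{proposition}\label{p.core}
Let $U$ be unitary-valued, and let $T(U)$ be bounded below on $H^p$. Then there is a
matrix function $X$ such that $XPX\iv$ is bounded on $L^p$ and
\[
X\in\ovl{H^p},\qquad X\iv\in\ovl{H^q},\qquad X\iv U\in H^q .
\]
\end{proposition}
\begin{proof}
If $p=2$, then (A) gives $h\in H^\iy$ with $\|U-h\|\le\rho<1$. Apply Lemma \ref{l.sect} to
$S=hU^*$ and take $X=V$, noting that $V\iv U=V\iv S\iv h$. From now on let $p\ne2$, and put
\[
\ell=\max(p,q),\qquad\ell'=\min(p,q),\qquad
\delta=\frac1{2|r|}=\frac12-\frac1\ell=\frac1{\ell'}-\frac12 .
\]

{\em Step 1: the constants.} The operator $A=UP+Q$ is bounded below on $L^p$. By (C) and
Khinchin's inequality, (\ref{vv}) holds with one constant $C_1\ge1$ for all $p_1$ in a
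neighbourhood of $p$. This constant determines $\rho$ by (\ref{cone}), then $C_2$ by Lemma
\ref{l.sect}, and then $\tau_0$ by Lemma \ref{l.max}. Fix $\tau\in(1,\tau_0]$ so that the
exponent $p_1$ in (\ref{rp}) lies in that neighbourhood. Finally take $\mu$ from Lemma
\ref{l.max}. None of these constants depends on $n$.

{\em Step 2: a fixed point.} Fix $n$. Let $\cB$ be the set of families
$b=(b_\Delta)_{\Delta\in\cD_n}$ with $b_\Delta=\E_nb_\Delta\ge1$ for which $\cN_b$ has norm at most
$\mu$ on $L^\tau$. It is a compact convex subset of a finite dimensional space. It is
nonempty by Lemma \ref{l.max} with $W=I$.

Choose $b^1,\dots,b^k\in\cB$ so that the relatively open sets
$\{b\in\cB:b_\Delta<2b^j_\Delta\mbox{ for all }\Delta\}$ cover $\cB$. Let $\pi_1,\dots,\pi_k$ be a
subordinate continuous partition of unity, and let $(w_j,h_j)$ be given by Lemma
\ref{l.weight} for $b^j$. For $b\in\cB$ put
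\[
w=\sum\pi_j(b)w_j,\qquad h=\sum\pi_j(b)h_j,\qquad S=hU^*/w .
\]
If $\pi_j(b)>0$, then $w_j\in\cW(b,4\mu)$. By convexity $w\in\cW(b,4\mu)$, and (\ref{cone})
gives $\|I-S\|\le\rho$. Let $V$ be assigned to $S$ by Lemma \ref{l.sect}, and put
\[
W=V^*V\quad(p>2),\qquad W=(V^*V)\iv\quad(p<2).
\]
In both cases (\ref{A2}) holds, and $W^{\pm1}\in L^1$ depend continuously on $b$. Define
$a_\Delta$ as in (\ref{ab}). By Lemma \ref{l.max}, $b\mapsto(1+\E_na_\Delta)_\Delta$ is a continuous
map of $\cB$ into itself. By Brouwer's theorem it has a fixed point. For this point,
$v=w^r$ satisfies $v\ge1$, $\|v\|_1\le4$ and
\begin{equation}\label{fix}
4\mu\,v\ge\av v_\Delta\,\E_na_\Delta\quad\mbox{a.e.\ on }\Delta,\qquad\Delta\in\cD_n .
\end{equation}

{\em Step 3: estimates at the fixed point.} Let $o$ be outer with $|o|^2=w$, and put
$X_n=V/\bar o$. Then $|X_n^{\pm1}|\le|V^{\pm1}|v^\delta$, so the $L^{\ell'}$-norms of $X_n^{\pm1}$
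are bounded independently of $n$. Also $X_n\iv U=(V\iv S\iv)h/o$. By Smirnov's theorem,
\begin{equation}\label{Xn}
X_n^{\pm1}\in\ovl{H^{\ell'}},\qquad X_n\iv U\in H^{\ell'} .
\end{equation}
Put $Y_n=X_n$ if $p>2$ and $Y_n=(X_n^*)\iv$ if $p<2$. In both cases $Y_n^*Y_n=Wv^{-2\delta}$.
Let $\Delta\in\cD_n$ and $B_\Delta=\av{W\iv}_\Delta^{1/2}$. Then
\[
|Y_nB_\Delta|^2=a_\Delta v^{-2\delta},\qquad
|B_\Delta\iv Y_n\iv|^2=\tr(B_\Delta^{-2}W\iv)\,v^{2\delta}.
\]
The last trace has mean $N$ over $\Delta$, so H\"older's inequality yields
\begin{equation}\label{est1}
\av{|B_\Delta\iv Y_n\iv|^{\ell'}}_\Delta^{1/\ell'}\le N^{1/2}\av v_\Delta^\delta .
\end{equation}
By (\ref{fix}) and Jensen's inequality,
\[
|(\E_nY_n)B_\Delta|\le\E_n(a_\Delta^{1/2}v^{-\delta})
\le(4\mu)^\delta\av v_\Delta^{-\delta}(\E_na_\Delta)^{1/2-\delta}.
\]
Since $1/2-\delta=1/\ell$ and $\av{a_\Delta}_\Delta\le C_2$, we obtain
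\begin{equation}\label{est2}
\av{|(\E_nY_n)B_\Delta|^\ell}_\Delta^{1/\ell}\le(4\mu)^\delta C_2^{1/\ell}\av v_\Delta^{-\delta}.
\end{equation}
The powers of $\av v_\Delta$ in (\ref{est1}) and (\ref{est2}) cancel. Hence, for bounded vector
functions $f$ and $g=\E_ng$ on $\Delta$,
\begin{equation}\label{bil}
\big|\av{g^*Y_n}_\Delta\av{Y_n\iv f}_\Delta\big|\le
C\av{|g|^{\ell'}}_\Delta^{1/\ell'}\av{|f|^\ell}_\Delta^{1/\ell},
\end{equation}
where $C$ does not depend on $n$ or $\Delta$.

{\em Step 4: the limit.} Along a subsequence, $X_n\to X$ and $X_n\iv\to X'$ weakly in
$\ovl{H^{\ell'}}$. The analytic extensions converge at each point outside the closed disc,
so $X'=X\iv$. The inclusions (\ref{Xn}) hold for $X$. Define $Y$ from $X$ as $Y_n$ was
defined from $X_n$. Then $Y_n^{\pm1}\to Y^{\pm1}$ weakly. Therefore (\ref{bil}) holds for $Y$,
for every $\Delta\in\cD$, every bounded $f$, and every step function $g$ of the grid of $\Delta$.
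By duality (\ref{Ap}) holds for $\Delta\in\cD$, and hence, with constant $6C$, for all arcs.

The vectors $\av{Y\iv f}_\T$ fill $\C^N$, so the case $\Delta=\T$ shows that $Y\in L^\ell$. We
already know that $Y\iv\in L^{\ell'}$. In terms of $X$ this means $X\in L^p$ and $X\iv\in L^q$.
By (D), $YPY\iv$ is bounded on $L^\ell$. This operator is $XPX\iv$ if $p>2$, and it is the
adjoint of $XPX\iv$ if $p<2$.
\end{proof}

\begin{theorem}\label{t.toep}
For an $N\times N$ function $G\in L^\iy$ the following are equivalent:
\begin{itemize}
\item[(i)] $T(G)$ is bounded below on $H^p$,
\item[(ii)] $T(G)$ is left invertible on $H^p$,
\item[(iii)] $G=\Psi\Theta$, where $\Theta$ is inner and $T(\Psi)$ is invertible on $H^p$.
\end{itemize}
\end{theorem}
\begin{proof}
If (iii) holds, then $T(\Theta^*)T(\Psi)\iv$ is a left inverse. Clearly (ii) implies (i).

Assume (i). By Proposition \ref{p.GL}, $G\in GL^\iy$. The spectral factorization of $G^*G$
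gives $G=UO$ with $U$ unitary and $O^{\pm1}\in H^\iy$. Then $T(U)=T(G)T(O\iv)$ is bounded
below. Take $X$ from Proposition \ref{p.core}. The function $X\iv G\in H^q$ is invertible
a.e., so $X\iv G=Z\Theta$ with $Z\in H^q$ outer and $\Theta$ inner. The function
$Z\iv=\Theta G\iv X$ belongs to $L^p$ and to the Smirnov class, hence to $H^p$. Now (B)
applies to $\Psi=G\Theta^*=XZ$.
\end{proof}

\begin{corollary}\label{c.pair}
Let $\alpha,\beta\in GL^\iy$, and let $\alpha P+\beta Q$ be bounded below on $L^p$. Then
$\alpha\Theta^*P+\beta Q$ is invertible for some inner $\Theta$, and $\alpha P+\beta Q$ is left
invertible.
\end{corollary}
\begin{proof}
Since $\alpha P+\beta Q$ is equivalent to $\diag(T(\beta\iv\alpha),I)$, we can apply the theorem
to $G=\beta\iv\alpha$.
\end{proof}

\section{Removing the flip}

The usual reduction to a block Toeplitz operator treats $T(a)+H(b)$ and $T(a)-H(b)$
together, and one of them can be Fredholm when the other is not (see \cite{DS}). We cut
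the disc along its real diameter instead. This is a form of the classical conformal
gluing for the Carleman problem \cite{Li}.

Let $D$ be the upper half of the unit disc and $\Gamma=\T_+\cup[-1,1]$ its boundary. Let
$E^p\subset L^p(\Gamma)$ be the closure of the polynomials in $z$. As $D$ is a Smirnov domain,
$E^p$ is the Smirnov space of $D$. That is, $u\in E^p$ if and only if
$(u\circ\omega)(\omega')^{1/p}\in H^p$, where $\omega$ maps the unit disc conformally onto $D$
\cite[Chap.~10]{Du}. In particular, a nonzero element of $E^p$ cannot vanish on a set of
positive length. With a pair $(u_1,u_2)$ of functions on $\Gamma$ we associate the function $g$
on $\T$ determined by
\begin{equation}\label{glue}
g=u_1,\qquad\wt g=u_2\qquad\mbox{on }\T_+ .
\end{equation}

\begin{lemma}\label{l.glue}
Let $\alpha,\beta$ be bounded measurable $N\times N$ functions on $\T_+$, extended to $\Gamma$ by
$\alpha=I$ and $\beta=-I$ on $[-1,1]$. Define
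\begin{align*}
R&:H^p\to L^p(\T_+),& Rg&=\alpha g+\beta\wt g,\\
\widehat R&:E^p\times\ovl{E^p}\to L^p(\Gamma),& \widehat R(u_1,u_2)&=\alpha u_1+\beta u_2 .
\end{align*}
Then $\widehat R$ is equivalent to $\diag(R,I)$. It is also equivalent to the operator
\begin{equation}\label{paired}
\nu(\alpha\circ\omega)P+t\bar\nu(\beta\circ\omega)Q\quad\mbox{on }L^p(\T),
\qquad\nu=|\omega'|^{1/p}/(\omega')^{1/p}.
\end{equation}
\end{lemma}
\begin{proof}
Consider the jump $\Lambda(u_1,u_2)=(u_1-u_2)|_{[-1,1]}$ on $E^p\times\ovl{E^p}$. By the
Fej\'er--Riesz inequality, $g\mapsto(g(z),g(\bar z))_{z\in\Gamma}$ embeds $H^p$ isomorphically into
$\ker\Lambda$. Conversely, let $(u_1,u_2)\in\ker\Lambda$ and define $g$ by (\ref{glue}). Cauchy's
theorem for the two half discs gives $\int_\T g(t)t^n\,dt=0$ for $n\ge0$, so $g\in H^p$. The
pair belonging to $g$ agrees with $(u_1,u_2)$ on $\T_+$ and therefore on $\Gamma$. Thus
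$\ker\Lambda\cong H^p$.

For $k\in L^p[-1,1]$, the Cauchy integral $c$ of $k$ belongs to the Hardy spaces of both half
planes and has jump $k$. Arc length on a semicircle is a Carleson measure. Hence
$k\mapsto(c(z),c(\bar z))$, with boundary values taken from $z\in D$, is a bounded right inverse
of $\Lambda$. So $E^p\times\ovl{E^p}\cong H^p\times L^p[-1,1]$, and in this decomposition
$\widehat R$ is triangular with diagonal entries $R$ and $I$.

Finally, the isomorphism $u\mapsto(u\circ\omega)|\omega'|^{1/p}$ from $L^p(\Gamma)$ onto $L^p(\T)$
takes $E^p$ to $\nu H^p$ and $\ovl{E^p}$ to $t\bar\nu H^p_-$. This gives (\ref{paired}).
\end{proof}

Applied to (\ref{paired}), Corollary \ref{c.pair} yields an inner function of the half disc.
The next proof turns it into an inner function of the whole disc.

\begin{proposition}\label{p.compl}
Let $\eta\in GL^\iy$, and suppose that $\eta H^p$ and $L^p_J$ are separated. Then
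$L^p=\eta\Theta^*H^p\dotplus L^p_J$ for some inner function $\Theta$.
\end{proposition}
\begin{proof}
Take $\alpha=\eta$ and $\beta=-t\iv\wt\eta$ on $\T_+$, so that $Rg=(I-J)(\eta g)|_{\T_+}$. This
formula defines $R$ on all of $L^p$, with kernel $\eta\iv L^p_J$. By hypothesis $R$ is bounded
below on $H^p$. Lemma \ref{l.glue} and Corollary \ref{c.pair} give a bounded analytic function
$\vartheta$ in $D$, unitary on $\Gamma$, such that
\[
\vartheta^*E^p\times\ovl{E^p}\to L^p(\Gamma),\qquad(u_1,u_2)\mapsto\alpha u_1+\beta u_2
\]
is an isomorphism. The preimage of $L^p(\T_+)$ consists of the pairs with $u_1=u_2$ on $[-1,1]$.
Let $\cE\subset L^p(\T)$ be the set of functions $g$ obtained from these pairs by (\ref{glue}).
For such a pair,
\[
\|u_1\|_p+\|u_2\|_p\le C\|Rg\|_p\le C'\|g\|_p .
\]
Thus $\cE$ is closed and $R:\cE\to L^p(\T_+)$ is bijective. It follows that
$L^p=\cE\dotplus\eta\iv L^p_J$.

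We have $t\cE\subseteq\cE$, because $(zu_1,\bar zu_2)$ is again a pair of the same kind. We have
$H^p\subseteq\cE$, because $E^p\subseteq\vartheta^*E^p$. Suppose that $g\in\cE$ vanishes on a set of
positive measure. Then one of $u_1,u_2$ is zero, so both vanish on $[-1,1]$, and $g=0$. Hence
$\cE$ contains no nonzero doubly invariant subspace, and $\cE=UH^p(\C^m)$ by Lemma \ref{l.inv}.
Since $\cE$ contains the constant vectors, $I=U\Theta$ with some $\Theta\in H^p$. Therefore $m=N$
and $\Theta=U^*$ is inner.
\end{proof}

\section{One-sided invertibility and asymmetric factorization}

We first need the criterion for two-sided invertibility. For $N=1$ it is
\cite[Thm.~5.3]{BE1}, and for the matrix theory we refer to \cite{E2}. For completeness we
adapt the argument of \cite{BE1} to the form required here.

\begin{proposition}\label{p.inv}
Let $\psi\in GL^\iy$. Then $M(\psi)$ is invertible on $H^p$ if and only if $\psi$ has a
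canonical asymmetric factorization in $L^p$.
\end{proposition}
\begin{proof}
Suppose first that $\psi=\psi_-\psi_0$ satisfies (i) and (ii) of the Introduction. Let $f$ be
a trigonometric polynomial with $f(1)=0$. Then $e=P(\psi_-\iv f)$ is a polynomial and
$(I+J)e$ vanishes at $-1$, so $Bf\in L^p_J$. Moreover,
\[
(1+t\iv)(f-\psi Bf)=(1+t\iv)\psi_-\big(Q(\psi_-\iv f)-Je\big)\in H^1_- .
\]
Since $1+t$ is outer, $f-\psi Bf\in H^p_-$. Thus $P\psi B=P$ on a dense subspace of $L^p$.
Next, if $f\in L^p_J$ and $\psi f\in H^p_-$, then
$(t-1)\psi_0f=t(1-t\iv)\psi_-\iv\psi f$ is an odd function in $\ovl{H^1}$, so $f=0$. Hence
$P\psi:L^p_J\to H^p$ is injective, and it is invertible if and only if $B$ is bounded.

It remains to obtain (i) and (ii) when $M(\psi)$ is invertible. Choose a matrix function $h$
with columns in $L^p_J$ such that $\psi h\in I+H^p_-$. By duality
$L^q=sL^q_J\dotplus\psi^*H^q$. So there is $k\in I+tH^q$ such that the columns of $t\iv\psi^*k$
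lie in $sL^q_J$. The functions
\[
f_0=(1+t\iv)\iv h,\qquad\psi_0=(1-t\iv)\iv k^*\psi
\]
are even. Hence $(t-t\iv)\psi_0f_0=tk^*\psi h$ is an odd function in $tI+\ovl{H^1}$, and so it
equals $(t-t\iv)I$. Thus $f_0=\psi_0\iv$, and $\psi_-=\psi f_0$ and $\psi_0$ satisfy (i) and (ii).
\end{proof}

\begin{theorem}\label{t.one}
Let $\phi\in L^\iy$ be an $N\times N$ function. In the following, $\Theta$ denotes an inner
function and $\psi=\psi_-\psi_0$ a canonical asymmetric factorization in $L^p$.
\begin{itemize}
\item[(a)] $M(\phi)$ is bounded below on $H^p$ if and only if $\phi$ can be written as
$\Theta\psi_-\psi_0$. In this case $M(\psi)\iv T(\Theta^*)$ is a left inverse, and
$H^p=\im M(\phi)\dotplus\ker T(\Theta^*)$.
\item[(b)] $M(\phi)$ is surjective on $H^p$ if and only if $\phi$ can be written as
$\Theta^*\psi_-\psi_0$. In this case $M(\psi)\iv T(\Theta)$ is a right inverse, and
$\ker M(\phi)=M(\psi)\iv\ker T(\Theta^*)$.
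\end{itemize}
\end{theorem}
\begin{proof}
$\Leftarrow$: By (\ref{mult}), $T(\Theta^*)M(\phi)=M(\psi)$ in case (a), and
$M(\phi)=T(\Theta^*)M(\psi)$ in case (b). Since $M(\psi)$ is invertible and
$T(\Theta^*)T(\Theta)=I$, all assertions follow.

$\Rightarrow$: By Proposition \ref{p.GL}, $\phi\in GL^\iy$. In case (a) the spaces $L^p_J$ and
$\phi\iv H^p_-$ are separated. So are their images $L^p_J$ and $\wt\phi\iv H^p$ under $J$.
Proposition \ref{p.compl} gives an inner $\Theta_1$ with
$L^p=\wt\phi\iv\Theta_1^*H^p\dotplus L^p_J$. The function $\Theta=\wt\Theta_1^*$ is inner, and
applying $J$ again gives $L^p=\phi\iv\Theta H^p_-\dotplus L^p_J$. Thus $M(\Theta^*\phi)$ is invertible.

In case (b) the annihilators $sL^q_J$ and $\phi^*H^q$ of $L^p_J$ and $\phi\iv H^p_-$ are separated.
Proposition \ref{p.compl}, with exponent $q$ and $\eta=s\phi^*$, gives
$L^q=\phi^*\Theta^*H^q\dotplus sL^q_J$. These summands are the annihilators of
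$(\Theta\phi)\iv H^p_-$ and $L^p_J$. Thus $M(\Theta\phi)$ is invertible. In both cases Proposition
\ref{p.inv} completes the proof.
\end{proof}

\section{Semi-Fredholm theory and the closed range criterion}

\begin{theorem}\label{t.semi}
Keep the notation of Theorem \ref{t.one}, and let $m$ denote a nonnegative integer.
\begin{itemize}
\item[(a)] $M(\phi)$ has closed range and finite dimensional kernel if and only if $\phi$ can
be written as $t^{-m}\Theta\psi_-\psi_0$. Its index is then $mN-\deg\Theta$.
\item[(b)] The range of $M(\phi)$ has finite codimension if and only if $\phi$ can be written
as $t^m\Theta^*\psi_-\psi_0$. Its index is then $\deg\Theta-mN$.
\end{itemize}
\end{theorem}
\begin{proof}
For every symbol $\phi$ we have $M(t^{-m}\phi)=T(t^{-m})M(\phi)$, and $T(t^{-m})$ is Fredholm of
index $mN$. Together with Theorem \ref{t.one}, this proves sufficiency and the index formulas.

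Let $M(\phi)$ have closed range and finite dimensional kernel. Then so does each $M(t^m\phi)$,
and the kernels decrease with $m$. If $f$ lies in all of them, then $\phi(I+J)f=0$. Hence
$P(e(I+J)f)\in\ker M(\phi)$ for every even scalar $e\in L^\iy$. As the kernel is finite
dimensional, $f=0$. So $M(t^m\phi)$ is bounded below for large $m$, and Theorem \ref{t.one}(a)
applies.

If the range of $M(\phi)$ has finite codimension, then it is closed. For large $m$ it spans
$H^p$ together with the polynomials of degree less than $m$. So $M(t^{-m}\phi)$ is surjective,
and Theorem \ref{t.one}(b) applies.
\end{proof}

In the scalar case we can allow both defect numbers to be infinite. The symbol may then
vanish on a set of positive measure.

\begin{theorem}\label{t.scalar}
Let $1<p<\iy$, and let $\phi\in L^\iy$ be a scalar function. Then $M(\phi)$ has closed range on
$H^p$ if and only if
\[
\phi=\psi_-\,d\,\psi_0,\qquad d=\bar\theta\quad\mbox{or}\quad d=\chi_\Omega\theta,
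\]
where $\psi_-\psi_0$ is a canonical asymmetric factorization in $L^p$, $\theta$ is a Blaschke
product, and $\Omega\subseteq\T$ is measurable and invariant under $t\mapsto t\iv$. In this case
\[
\big(\dim\ker M(\phi),\ \dim\ker M(\phi)^*\big)=
\begin{cases}
(\deg\theta,\,0)&\mbox{if }d=\bar\theta,\\
(0,\,\deg\theta)&\mbox{if }d=\theta,\\
(\iy,\,\iy)&\mbox{if }d=\chi_\Omega\theta\mbox{ and }|\Omega|<1.
\end{cases}
\]
\end{theorem}
\begin{proof}
$\Leftarrow$: Let $\psi=\psi_-\psi_0$. The cases $d=\bar\theta$ and $d=\theta$ are contained in
Theorem \ref{t.one}. In the remaining case $M(\phi)=M(\theta\psi)M(\chi_\Omega)$ by (\ref{mult}). The
first factor is bounded below, and the second is a projection with infinite dimensional
kernel. So the range is closed and both defect numbers are infinite.

$\Rightarrow$: Let $K=\{t:\phi(t)=\phi(t\iv)=0\}$ and $\Omega=\T\setminus K$. By the Coburn type result
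\cite[Prop.~6.1]{BE1}, which holds for every $\phi\in L^\iy$, we have $\ker M(\phi)^*=\{0\}$ or
$\ker M(\phi)=\im M(\chi_K)$. In the first case $M(\phi)$ is surjective, and Theorem
\ref{t.one}(b) gives $\phi=\bar\theta\psi$ with $\theta$ inner and $M(\psi)$ invertible.

In the second case, closedness of the range gives
\begin{equation}\label{onOmega}
\|\chi_\Omega f\|_p\le C\|P(\phi f)\|_p,\qquad f\in L^p_J .
\end{equation}
For $0<\eps<1$ let $o$ be an outer function with $|o|=1$ on $K$ and $|o|=\eps$ on $\Omega$. Put
$\phi_1=\phi+\chi_Ko$. Then $\bar o\phi_1=\chi_K+\bar o\phi$ and $\|\bar o\phi\|_\iy\le\eps\|\phi\|_\iy$.
For $f\in L^p_J$ we have $\chi_Kf\in L^p_J$, and so
\[
\|\chi_Kf\|_p\le2\|P(\chi_Kf)\|_p=2\|T(\bar o)P(\phi_1f)-P(\bar o\phi f)\|_p
\le C\|P(\phi_1f)\|_p+C\eps\|f\|_p .
\]
By (\ref{onOmega}), $\|\chi_\Omega f\|_p\le C\|P(\phi_1f)\|_p+C\|\chi_Kf\|_p$. The constants do not
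depend on $\eps$. For small $\eps$ it follows that $M(\phi_1)$ is bounded below. Theorem
\ref{t.one}(a) gives $\phi_1=\theta\psi$ with $\theta$ inner and $M(\psi)$ invertible. Thus
$\phi=\chi_\Omega\theta\psi$.

Finally, by Frostman's theorem $\theta$ is a uniform limit of Blaschke products. Replacing
$\theta$ by a sufficiently close one changes $\psi$ so little that $M(\psi)$ remains invertible.
Proposition \ref{p.inv} then provides $\psi_-$ and $\psi_0$.
\end{proof}

By \cite{BE2}, condition (iii) on the factors in this theorem can be replaced by the
$A_p$-condition for the weight (\ref{sigma}).

\section{Generalized invertibility of $T(a)+H(b)$}

A {\em generalized inverse} of $A$ is a bounded operator $A'$ with $AA'A=A$. It exists exactly
when the kernel and range of $A$ are closed complemented subspaces. For $p\ne2$ this is, for
general operators on $H^p$, stronger than closedness of the range. We show that for Toeplitz +
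Hankel operators the two properties coincide. The symbols need not be invertible, so we first
treat invariant subspaces of lower rank.

\begin{lemma}\label{l.rank}
Let $U_1,U_2$ be measurable $N\times m_1$ and $N\times m_2$ functions with $U_j^*U_j=I$. If
$\cY_+=U_1H^p(\C^{m_1})$ and $\cY_-=U_2H^p_-(\C^{m_2})$ are separated, then $\cY_++\cY_-$ is
complemented in $L^p$.
\end{lemma}
\begin{proof}
Complete $U_j$ to a measurable unitary function $(U_j,U_j')$. Given $\eps>0$, use (E) to find a
scalar inner function $\theta$ such that $\theta(U_2,U_2')^*(U_1,U_1')$ lies within $\eps$ of $H^\iy$.
Put $\alpha=(U_1,\theta U_1')$ and $\beta=(U_2,\bar\theta U_2')$. Let $f=(f_1,f_2)\in H^p$,
$g=(g_1,g_2)\in H^p_-$ and $y=\alpha f+\beta g$. Then
\[
\theta(U_2')^*y=g_2+\theta(U_2')^*\alpha f,\qquad
\bar\theta(U_1')^*y=f_2+\bar\theta(U_1')^*\beta g .
\]
The coefficient of $f$ lies within $\eps$ of $H^\iy$, and that of $g$ within $\eps$ of
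$\ovl{H^\iy}$. Applying $Q$ to the first identity and $P$ to the second, we get
\[
\|f_2\|_p+\|g_2\|_p\le C\|y\|_p+C\eps(\|f\|_p+\|g\|_p).
\]
Since $\cY_+$ and $\cY_-$ are separated, also
\[
\|f_1\|_p+\|g_1\|_p\le C(\|y\|_p+\|f_2\|_p+\|g_2\|_p).
\]
The constants do not depend on $\eps$. For small $\eps$ the operator $\alpha P+\beta Q$ is thus
bounded below, and by Corollary \ref{c.pair} it is left invertible. It maps the complemented
subspace $\{f+g:f_2=0,\ g_2=0\}$ onto $\cY_++\cY_-$, which is therefore complemented.
\end{proof}

\begin{proposition}\label{p.range}
Let $\alpha,\beta\in L^\iy$ be arbitrary $N\times N$ functions. If the range of $\alpha P+\beta Q$ is
closed in $L^p$, then it is complemented.
\end{proposition}
\begin{proof}
Let $\cS=\alpha H^p+\beta H^p_-$ be the range, and let $\mathcal K=\alpha H^p\cap\beta H^p_-$. Then
$t^n\mathcal K\subseteq\alpha H^p$ for $n\ge0$, and $t^n\mathcal K\subseteq\beta H^p_-$ for $n\le0$. So the
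closed span $\cE$ of all $t^n\mathcal K$, $n\in\Z$, is contained in $\cS$. By Lemma \ref{l.inv}(a) we
can write $\cE=(I-\Pi)L^p$ with $\Pi$ projection-valued.

We claim that if $f\in H^p$, $g\in H^p_-$ and $\alpha f+\beta g\in\cE$, then $\alpha f\in\cE$. By the
definition of $\cE$, the function $\alpha f+\beta g$ is a limit of functions $\alpha f_j+\beta g_j$ with
$f_j\in H^p$, $g_j\in H^p_-$ and $\alpha f_j\in\cE$. By the open mapping theorem there are
$f_j'\in H^p$ and $g_j'\in H^p_-$ with $\alpha f_j'+\beta g_j'=0$ and $f_j+f_j'\to f$. As
$\alpha f_j'\in\mathcal K$, the claim follows.

By the claim, $\cY_+=\Pi\alpha H^p$ and $\cY_-=\Pi\beta H^p_-$ have trivial intersection. Their sum is
$\Pi\cS=\cS\cap\Pi L^p$, which is closed. The open mapping theorem, applied to the bijection
\[
(H^p/\ker\Pi\alpha)\times(H^p_-/\ker\Pi\beta)\to\Pi\cS,
\]
shows that $\cY_+$ and $\cY_-$ are closed. Thus they are separated.

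Suppose that $t^{-n}y\in\cY_+$ for all $n\ge0$. Then $y=\Pi\alpha t^nf_n$ with $f_n$ bounded in $H^p$.
Since $t^nf_n\to0$ weakly, $y=0$. So $\cY_+$ contains no nonzero doubly invariant subspace, and
the same argument applies to the complex conjugate of $\cY_-$. By Lemma \ref{l.inv}(b), the
spaces $\cY_\pm$ have the form required in Lemma \ref{l.rank}. Hence $\Pi\cS$ is complemented in
$L^p$, and therefore in $\Pi L^p$. It follows that $\cS=(I-\Pi)L^p\dotplus\Pi\cS$ is complemented.
\end{proof}

\begin{theorem}\label{t.gen}
Let $1<p<\iy$, and let $a,b\in L^\iy$ be arbitrary $N\times N$ functions. Then $T(a)+H(b)$ has
closed range on $H^p$ if and only if it has a generalized inverse.
\end{theorem}
\begin{proof}
Only the ``only if'' part needs proof. Let $A=T(a)+H(b)$ have closed range, so that $A^*$ has
closed range too. With $\phi$ from Proposition \ref{p.double}, $\diag(A^*,I)$ is equivalent to
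$M(\phi)^*=P(I+J)\phi^*$ on $H^q$. Both $P$ and restriction to $\T_+$ are isomorphisms on $L^q_J$.
So $M(\phi)^*$ is equivalent to
\[
R:H^q\to L^q(\T_+),\qquad Rg=\phi^*g+t\iv\wt\phi^{\,*}\wt g .
\]
By Lemma \ref{l.glue} and Proposition \ref{p.range}, the range of $A^*$ is complemented. Hence
so is its annihilator $\ker A$. By (\ref{adj}) the same argument applies with $A$ and $A^*$
interchanged, and it shows that the range of $A$ is complemented.
\end{proof}

We close with two limitations. The inner factors above are not unique, and for $p\ne2$ the
proof does not give a formula for them. Also, when $N>1$ and both defect numbers are infinite,
we obtain a generalized inverse but no normal form for the symbol as in Theorem \ref{t.scalar}.

\end{document}
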